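\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\def\S{{\cal S}}
\def\vol{{\rm Vol}}
\def\eps{{\varepsilon}}
\def\cconv{{\rm conv}_c}

\begin{document}
\title{Steiner Symmetrals of Ball-Bodies: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Artstein-Avidan and Florentin proved that Steiner symmetrization preserves the class $\S_n$ of \emph{ball-bodies} (intersections of unit Euclidean balls) in the plane, and that for $n\ge3$ it can create arbitrarily small curvatures. We give short elementary proofs of both statements. In the plane we construct the supporting disks of the symmetral directly, with no smoothing. For $n\ge 3$ one exact computation shows that every proper lens is a counterexample. We also give a short proof of their theorem that the area of the $c$-hull is convex along planar linear parameter systems.
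\end{abstract}

\section{Introduction and preliminaries}

A \emph{ball-body} is an intersection of closed Euclidean balls of radius $1$, and $\S_n$ denotes the class of ball-bodies in $\RR^n$. For $A\subseteq\RR^n$ we write
\[ A^c=\bigcap_{x\in A}B(x,1),\qquad \cconv(A)=A^{cc}. \]
The second set, the $c$-hull of $A$, is the smallest ball-body containing $A$. Apart from $\emptyset$, $\RR^n$ and singletons, ball-bodies are compact and have interior points. A \emph{proper lens} is a ball-body congruent to $B(c,1)\cap B(-c,1)$ with $0<|c|<1$. For background see \cite{AF1,BLNP}.

The Steiner symmetral $S_u(K)$ of a convex body $K$ is the convex body obtained by sliding each chord parallel to $u$ along its line until its midpoint lies in $u^\perp$. Artstein-Avidan and Florentin \cite{AF2} showed that $S_u$ maps $\S_2$ into itself, while for $n\ge3$ the symmetral of a lens may have an arbitrarily small sectional curvature (that is, curvature of a normal section). The planar result has since been used in \cite{BBF,OWY}.

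There are two proofs of the planar result in \cite{AF2}. The first goes through a convexity theorem for linear parameter systems, proved by induction, a lemma on patching convex functions, and properties of $c$-extremal points. The second treats smooth bodies by a curvature inequality. It then needs the characterization of $\S_2$ by curvature, the density of smooth bodies in $\S_2$, and the continuity of $S_u$. The failure for $n\ge3$ is obtained there from a numerical example, and from the non-convexity of an auxiliary function together with a construction of lenses with prescribed normals.

Our proof of this dichotomy uses one fact about ball-bodies, which is standard (see \cite[Section 1]{AF1}). Say that a unit ball \emph{supports} $K$ at $p\in\partial K$ if it contains $K$ and has $p$ on its boundary.

\begin{lem}\label{lem:support}
A compact convex set $K\subset\RR^n$ with non-empty interior belongs to $\S_n$ if and only if it has a supporting unit ball at every boundary point.
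\end{lem}

\begin{proof}
If $K=K^{cc}$ and $p\in\partial K$, then $\max_{y\in K^c}|p-y|=1$, as otherwise $p$ would be an interior point. A maximizer is the center of a supporting ball. Conversely, if $q\notin K$, the segment from an interior point of $K$ to $q$ crosses $\partial K$, and a ball supporting $K$ at the crossing point misses $q$.
\end{proof}

In particular, the boundary of a ball-body contains no segments, and at a smooth boundary point all sectional curvatures are at least $1$.

In Section \ref{sec:lps} we reprove the convexity theorem for linear parameter systems. In Section \ref{sec:Steiner} we prove the main result, Theorem \ref{thm:main}. The two sections are independent of each other.

\section{Linear parameter systems in the plane}\label{sec:lps}

Rogers and Shephard \cite{RS} proved that when points move in parallel with constant speeds, the volume of their convex hull is a convex function of time. The planar analogue for the $c$-hull is \cite[Theorem 3.4]{AF2}.

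\begin{thm}\label{thm:lps}
Let $A\subset\RR^2$, $v\in S^1$ and $\alpha:A\to\RR$. Put $A_t=\{p+t\alpha(p)v:p\in A\}$ and $L_t=\cconv(A_t)$. Then $t\mapsto\vol(L_t)\in[0,\infty]$ is convex.
\end{thm}

As in \cite{AF2}, we split a disk-polygon into a polygon and circular segments. What removes the induction is that we compare polygons inscribed in the hulls, instead of following the points of $A$.

Let $\sigma(\ell)$ be the area of the smaller segment cut from a unit disk by a chord of length $\ell\in[0,2]$. Since $\sigma'(\ell)=\ell^2/(2\sqrt{4-\ell^2})$, the function $\sigma$ is increasing and convex. For a list $P=(p_1,\dots,p_m)$ of points in a unit disk, with $p_{m+1}=p_1$, put
\[ \Phi(P)=\sum_{j=1}^m\Big(\tfrac12\det(p_j,p_{j+1})+\sigma(|p_{j+1}-p_j|)\Big). \]
When the first coordinates of the $p_j$ are fixed, $\Phi$ is a convex function of the second coordinates, because the determinants are then linear.

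We use two standard facts, see \cite{BLNP} and \cite[Section 1]{AF1}. The $c$-hull of two points of a unit disk is the union of the two circular segments on the chord joining them. Also, the support functions of a non-empty compact $K\in\S_2$ and of $K^c$ satisfy
\begin{equation}\label{eq:dual}
h_{K^c}(u)=1-h_K(-u),\qquad u\in S^1 .
\end{equation}

\begin{lem}\label{lem:polygon}
Let $L\in\S_2$ be non-empty and compact, and let $P$ be a list of points of $\partial L$ in counterclockwise order, where neighbors may coincide. Then $\Phi(P)\le\vol(L)$. Equality holds if $L=\cconv(X)$ for a finite set $X$ and $P$ lists $X\cap\partial L$.
\end{lem}

\begin{proof}
The determinant terms add up to the area of the polygon $P$. The rest of $L$ consists of the caps cut off by its sides, and each cap contains the circular segment on that side. This gives the inequality.

For the equality, let $z\in\partial L\setminus X$, let $D$ be a unit disk supporting $L$ at $z$, and let $\Gamma$ be the component of $\partial D\setminus X$ containing $z$. If $\Gamma$ were longer than $\pi$, it would contain a closed semicircle with $z$ in its relative interior. Moving $D$ slightly away from the midpoint of this semicircle would keep $X$ inside and leave $z$ outside, contradicting $z\in\cconv(X)$. So $\Gamma$ has length at most $\pi$ and endpoints in $X$, whence $\Gamma\subseteq L\cap\partial D\subseteq\partial L$. Thus every cap is exactly a circular segment.
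\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lps}]
Let $v=e_2$ and $t=(1-\lambda)t_0+\lambda t_1$ with $\lambda\in(0,1)$. We may assume that $L_{t_0}$ and $L_{t_1}$ are non-empty and compact, say
\[ L_{t_i}=\{(x,y):x\in I_i,\ -g_i(x)\le y\le f_i(x)\},\qquad i=0,1. \]
On $I_0\cap I_1$ put $f=(1-\lambda)f_0+\lambda f_1$ and $g=(1-\lambda)g_0+\lambda g_1$. Let $M$ be the convex set between the graphs of $-g$ and $f$ (a fiber combination in the sense of McMullen \cite{McM}). It contains $A_t$. It is contained in $(1-\lambda)L_{t_0}+\lambda L_{t_1}$, hence in a unit disk.

Let $X$ be a non-empty finite set of points on these two graphs, and let $P$ list $X\cap\partial\,\cconv(X)$ counterclockwise. These points lie on $\partial M$, so we may start the list so that it runs from left to right on the graph of $-g$, and then from right to left on the graph of $f$. Replacing $f,g$ by $f_i,g_i$, with the same first coordinates, gives a counterclockwise list $P_i$ on $\partial L_{t_i}$. Since $P=(1-\lambda)P_0+\lambda P_1$ term by term, Lemma \ref{lem:polygon} gives
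\begin{align*}
\vol(\cconv(X))=\Phi(P)&\le(1-\lambda)\Phi(P_0)+\lambda\Phi(P_1)\\
&\le(1-\lambda)\vol(L_{t_0})+\lambda\vol(L_{t_1}).
\end{align*}
Now let $X$ increase to a dense subset of the two graphs. The compact sets $X^c$ decrease to $M^c\ne\emptyset$, so by \eqref{eq:dual} the hulls $X^{cc}$ converge to $M^{cc}$ in the Hausdorff metric. The bound therefore holds for $\vol(M^{cc})$, and $L_t\subseteq M^{cc}$.
\end{proof}

\section{Steiner symmetrals of ball-bodies}\label{sec:Steiner}

We now prove the theorem of Artstein-Avidan and Florentin \cite[Section 4]{AF2}. In part (ii) they construct a lens depending on $\eps$; here the lens is arbitrary.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[{\rm(i)}] If $K\in\S_2$ and $u\in S^1$, then $S_u(K)\in\S_2$.
\item[{\rm(ii)}] Let $n\ge3$, let $L\subset\RR^n$ be a proper lens, and let $\eps>0$. For some $u\in S^{n-1}$, the body $S_u(L)$ has a smooth boundary point with a sectional curvature smaller than $\eps$.
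\end{enumerate}
\end{thm}

Taking $\eps=r\in(0,1]$ in (ii), we see that $rL$ is an intersection of two balls of radius $r$ with $S_u(rL)\notin\S_n$. So for $n\ge3$ no lower bound on the curvature of a body forces its symmetrals to be ball-bodies.

\subsection{The planar case}

For $a\in\RR$ let $s_a(x)=\sqrt{1-(x-a)^2}$ be the upper unit semicircle centered at $(a,0)$. For $|x-a|<1$ the slope $s_a'(x)$ is continuous and strictly increasing in $a$, and
\begin{equation}\label{eq:circle}
s_a''=-\psi(s_a'),\qquad\text{where}\quad \psi(p)=(1+p^2)^{3/2}.
\end{equation}
The strict convexity of $\psi$ is also the key to the second proof in \cite{AF2}, and supporting lenses appear in \cite[Proposition 4.4]{AF2}. We apply the convexity to circles only, and obtain a supporting disk of the whole symmetral in one step.

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)}]
We may assume that $u=e_2$ and that $K$ is compact with non-empty interior. Write $K=\{(x,y):x\in I,\ -g(x)\le y\le f(x)\}$, so that
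\[ S:=S_u(K)=\{(x,y):x\in I,\ |y|\le h(x)\},\qquad h=\tfrac12(f+g). \]
Fix an interior point $x_0$ of $I$. Take unit disks supporting $K$ at $(x_0,f(x_0))$ and at $(x_0,-g(x_0))$, and let $a$ and $b$ be the first coordinates of their centers. Then $f-s_a$ and $g-s_b$ attain their maxima over $I$ at $x_0$. Moreover $h\le\min(s_a,s_b)$, since every vertical chord of $K$ lies in both disks.

Choose $c$ between $a$ and $b$ so that the function
\[ \delta=\tfrac12(s_a+s_b)-s_c \]
satisfies $\delta'(x_0)=0$. Since $|x-c|\le\max(|x-a|,|x-b|)$, the function $s_c$ is defined on $I$, and $s_c\ge\min(s_a,s_b)\ge h$ there.

We claim that $\delta$ also attains its maximum over $I$ at $x_0$. If $a=b$ then $\delta=0$. Otherwise, at any critical point of $\delta$ the slope $s_c'$ is the average of the distinct slopes $s_a'$ and $s_b'$, so by \eqref{eq:circle}
\[ \delta''=\psi\Big(\frac{s_a'+s_b'}2\Big)-\frac{\psi(s_a')+\psi(s_b')}2<0 \]
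at that point. Thus $x_0$ is a strict local maximum, and $\delta$ has no local minimum in the interior of $I$. The claim follows.

Hence $h-s_c=\frac12(f-s_a)+\frac12(g-s_b)+\delta$ attains its maximum $k$ at $x_0$, and $k\le0$ because $h\le s_c$. Every $(x,y)\in S$ now satisfies
\[ |y-k|\le h(x)-k\le s_c(x), \]
with equality throughout at $(x_0,h(x_0))$. So the unit disk centered at $(c,k)$ supports $S$ at $(x_0,h(x_0))$, and its mirror image supports $S$ at $(x_0,-h(x_0))$.

As $\partial K$ contains no segments, only two points of $\partial S$ remain, one over each end of $I$. At each of them a limit of the disks just found supports $S$. By Lemma \ref{lem:support}, $S\in\S_2$.
\end{proof}

\subsection{Counterexamples in dimension $n\ge3$}

We look at a point where the edge of a lens meets the equator of one of its two spheres. The curvature of the symmetral near such a point can be read off from the equation of that sphere.

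\begin{prop}\label{prop:lens}
Let $n\ge3$, let $c=(w,b)\in\RR^{n-1}\times\RR$ satisfy $b>0$ and $|c|^2<|w|$, and let $L=B(c,1)\cap B(-c,1)$. Then $S_{e_n}(L)$ has smooth boundary points with a sectional curvature arbitrarily close to
\[ \kappa=\frac{4b^2}{4b^2+|w|^2-|c|^4}<1. \]
In particular, $S_{e_n}(L)\notin\S_n$.
\end{prop}

\begin{proof}
Put $m=\sqrt{|w|^2-|c|^4}/b$. Since $n\ge3$, there are orthonormal vectors $\nu,\tau\in\RR^{n-1}$ with $w=-|c|^2\nu+mb\,\tau$. Translate $L$ so that the two centers are $(\nu,0)$ and $(\nu,0)+2c$; this only translates the symmetral. Both centers are unit vectors, so both spheres pass through the origin.

Over a point $x\in\RR^{n-1}$ near $0$, the second ball has the vertical chord $[\varphi(x),4b-\varphi(x)]$, where $\varphi(x)=2b-\sqrt{1-|x-\nu-2w|^2}$ is smooth and
\[ \varphi(0)=0,\qquad \iprod{\nabla\varphi(0)}{\tau}=-\frac{\iprod{\nu+2w}{\tau}}{2b}=-m. \]
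The first ball has the chord $[-\rho(x),\rho(x)]$, where $\rho(x)=\sqrt{1-|x-\nu|^2}$. For small $t>0$ we have $\rho(t\nu)=\sqrt{2t-t^2}$ and $\varphi(t\nu)=O(t)$. So for $x$ near $t\nu$ the chord of $L$ is $[\varphi(x),\rho(x)]$, and the top of the symmetral is at the height $z$ given by $\varphi(x)+2z=\rho(x)$. Therefore, near its top point $p_t$ over $t\nu$, the boundary of the symmetral coincides with the level set $\{F=1\}$ of
\[ F(x,z)=|x-\nu|^2+(\varphi(x)+2z)^2, \]
and $p_t\to0$ as $t\to0$.

The function $F$ is smooth near the origin, with $F(0)=1$ and $\nabla F(0)=(-2\nu,0)$. The vector $v=(\tau,m/2)$ is tangent to the level set at the origin. There $\varphi(x)+2z$ vanishes together with its derivative along $v$, so $\nabla^2F(0)(v,v)=2$. The sectional curvature of the level set at the origin in direction $v$ is thus
\[ \frac{\nabla^2F(0)(v,v)}{|\nabla F(0)|\,|v|^2}=\frac1{1+m^2/4}=\kappa. \]
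By continuity, the sectional curvatures at $p_t$, in tangent directions tending to $v$, converge to $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(ii)}]
Changing the direction $u$ amounts to rotating the lens. So keep $|c|\in(0,1)$ fixed in Proposition \ref{prop:lens} and let $b\to0^+$. Then $|w|\to|c|>|c|^2$, so the proposition applies for small $b$, and $\kappa\to0$.
\end{proof}

\begin{rem}
The lens of \cite[Theorem 4.6]{AF2} has $c=(-0.2794,\,0.2451,\,0.36)$. Here $|c|^2<0.27$ and $|w|>0.37$, so Proposition \ref{prop:lens} shows that its symmetral is not in $\S_3$, with $\kappa\approx0.89$. In \cite{AF2} the curvature is evaluated numerically at a different point, where it is about $0.97$; that evaluation is not needed here.
\end{rem}

\begin{rem}
As observed in \cite{AF2}, part {\rm(ii)} shows that Theorem \ref{thm:lps} fails for $n\ge3$. Indeed, a lens $L$, its symmetral and its mirror image are successive positions of one linear parameter system, and $\vol(\cconv(S_u(L)))>\vol(L)$ whenever $S_u(L)\notin\S_n$.
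\end{rem}

\end{document}
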